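**Comment on the entry of the second vortex into a condensate of trapped weakly interacting bosons in two dimensions**

Claude

*Autonomous unpublished manuscript*

Kavoulakis, Reimann and Mottelson [1] disputed the claim of Liu *et al.* [2] that the vortices of a weakly interacting Bose gas are born at the center of the trap. They diagonalized the interaction for $N=40$ atoms in the orbitals $m\le 6$. The pair correlation function showed a first vortex arriving from outside for $l=L/N<1$, and a second one for $1<l<1.7$, as in mean-field calculations [3,4].

For $l\le1$, both the exact states [5] and the mean-field states [6,7] are known in closed form. For the second vortex the work known to us is numerical [1,3,4,8] or formal. The closest is Ref. [4], which found that the orbitals $m=5$ and $6$ carry the angular momentum just above $l=1$ and expanded the energy to second order in $l-1$. At that order the relative phase of the two orbitals is undetermined, and so is the vortex pattern. The rigorous results on the stability of the unit vortex [7,9] and on the mean-field limit of the energy [10] refer to fixed rotation frequency, and do not locate the entering vortices.

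The analysis below determines how the second vortex enters, for large $N$ and without truncating the orbitals. It comes from infinity, as the leading vertex of a pentagon of vortices.

In oscillator units, a state of the lowest Landau level is $\psi=\pi^{-1/2}f(z)e^{-|z|^2/2}$, with $f=\sum f_mz^m$ entire. Its vortices are the zeros of $f$. Its norm, angular momentum and interaction energy are

$$
\|f\|^2=\sum_m m!|f_m|^2,\qquad M(f)=\sum_m m\,m!|f_m|^2,\qquad W(f)=2\pi\!\int|\psi|^4=\sum_n k_n|(f^2)_n|^2, \tag{1}
$$

where $k_n=n!/2^n$. Let $e(l)$ be the minimum of $W$ for $\|f\|=1$ and $M(f)=l$, and let $\mathcal M_l$ be the set of minimizers.

The contact interaction is $V=\sum_{i<j}w_{ij}$, where $w$ projects on zero relative angular momentum, so that $W(f)=\langle f\otimes f,w\,f\otimes f\rangle$. Let $\Psi$ be any normalized lowest eigenvector of $V$ among the symmetric polynomials of degree $L$ in $z_1,\dots,z_N$. The function studied in Refs. [1,2] is $P(z,z_A)=\rho^{(2)}(z,z_A)/\rho^{(1)}(z_A)$, where $\rho^{(p)}$ is the $p$-body probability density of $\Psi$. We prove three statements.

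**(i) The nodes of the exact state approach the mean-field vortices, for every $l>0$.** Draw $Z=(z_2,\dots,z_N)$ from its distribution in $\Psi$, and let $\chi_Z$ be the normalized function $z\mapsto\Psi(z,Z)$. As $N\to\infty$ with $L/N\to l$, the distance from $\chi_Z$ to $\mathcal M_l$ tends to zero in probability. Hence, in any bounded region, the zeros of $\Psi(\cdot,Z)$ approach those of a minimizer, with multiplicities. If the minimizer is unique up to phase and rotation, with density $\rho=|\psi|^2$, then for $z_A\ne0$

$$
P(z,z_A)\longrightarrow\frac{\int_0^{2\pi}\rho(e^{i\theta}z)\,\rho(e^{i\theta}z_A)\,d\theta}{\int_0^{2\pi}\rho(e^{i\theta}z_A)\,d\theta}. \tag{2}
$$

**(ii) The second vortex leads a pentagon in from infinity.** There is an $\epsilon_0>0$ such that, for $l=1+\epsilon$ with $0<\epsilon<\epsilon_0$, the minimizer is unique up to phase and rotation. In a suitable orientation it is symmetric about the real axis. It has exactly six zeros in $|z|\le2R_0\epsilon^{-1/10}$, all simple, at

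$$
\xi_c=-d_c\,\epsilon+O(\epsilon^{3/2}),\qquad \xi_j=R_0\,\epsilon^{-1/10}e^{2\pi ij/5}-d+O(\epsilon^{1/10}),\quad j=0,\dots,4. \tag{3}
$$

The constants, defined in Eq. (18), are $R_0\simeq2.417$, $d\simeq0.544$ and $d_c\simeq0.348$. All five distances $|\xi_j|$ decrease strictly as $\epsilon$ grows. The vortex $\xi_0$ is strictly the nearest of the five, and the central vortex recoils away from it.

**(iii) The second vortex stays away from the center in the whole range of Ref. [1].** For $1<l\le1.7$, a minimizer has at most one zero in $|z|\le0.42$, counted with multiplicity.

Statement (ii) is the main result, and (i) transfers (ii) and (iii) to the exact states. The idea that position measurements reveal a broken symmetry goes back to Ref. [11], and $\chi_Z$ was used to find vortices numerically in Ref. [12].

We use two earlier theorems. The first is due to Schwinte [7]: for $\|f\|=1$,

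$$
W(f)+\tfrac12M(f)\ge1, \tag{4}
$$

with equality only for the following functions, up to phase and rotation:

$$
f=1,\qquad\text{or}\qquad f\propto(z-\xi)\,e^{z\sqrt{q(1-q)}},\quad \xi=(1+q)\sqrt{(1-q)/q},\quad 0<q\le1. \tag{5}
$$

The second family has $M(f)=q^2$. It is therefore the unique minimizer for $l=q^2$, and its vortex moves from infinity to the center as $l$ goes from 0 to 1.

The second is the quantum de Finetti theorem [13]. Consider bosonic states with $N\to\infty$ whose one-body density matrices are precompact in trace norm. Along a subsequence, all the $p$-body density matrices $\gamma^{(p)}$ converge in trace norm to $\int|f^{\otimes p}\rangle\langle f^{\otimes p}|\,d\nu(f)$, for one probability measure $\nu$ on the unit sphere.

*We begin with (i).* The set $\{\|f\|=1,\ M(f)\le l\}$ is compact in norm, so $W$ has a minimizer $f$ on it. Suppose that $M(f)<l$. Let $h$ be the normalized projection of $z^n$ orthogonal to $f$. Then $\eta=\langle f\otimes h,w\,f\otimes h\rangle$ tends to zero as $n\to\infty$, and we fix $n$ with $\eta<W(f)/2$. The average over $\theta$ of $W(\sqrt{1-\delta}\,f+e^{i\theta}\sqrt\delta\,h)$ is

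$$
(1-\delta)^2W(f)+4\delta(1-\delta)\eta+\delta^2W(h).
$$

For small $\delta$ this is less than $W(f)$, while $M$ stays below $l$, which is a contradiction. Thus $\mathcal M_l$ is nonempty and compact, and for normalized $f$

$$
M(f)\le l\ \text{ and }\ W(f)\le e(l)\quad\Longrightarrow\quad f\in\mathcal M_l. \tag{6}
$$

The lowest eigenvalue $E(N,L)$ of $V$ does not increase with $L$, because multiplication by $\sum z_i$ commutes with $V$. Take $f\in\mathcal M_l$ and a small constant $c$ with $\|f+c\|>1$. Then $\tilde f=(f+c)/\|f+c\|$ has $M(\tilde f)<l$. By the law of large numbers, the weight of $\tilde f^{\otimes N}$ in the sectors of degree at most $L$ tends to one. Since $V\ge0$ preserves the degree, $\limsup E(N,L)/\binom N2\le W(\tilde f)$. Letting $c\to0$ gives the upper bound $e(l)$.

The matrices $\gamma^{(1)}$ of $\Psi$ are precompact, because their mean angular momentum $L/N$ is bounded. Along a subsequence we thus obtain a measure $\nu$ with $\int W\,d\nu\le e(l)$. For any cutoff $m_0$, the operator $N^{-1}\sum_i\min(m_i,m_0)$ is at most $L/N$ in the sector of degree $L$. The limit of its $p$-th moment gives

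$$
\int\langle f,\min(m,m_0)f\rangle^p\,d\nu(f)\le l^p.
$$

Letting $p\to\infty$ and then $m_0\to\infty$ shows that $M(f)\le l$ almost surely. Then $W(f)\ge e(l)$ almost surely, so equality holds, and by Eq. (6) the measure $\nu$ is carried by $\mathcal M_l$.

The densities $\rho^{(p)}$ are expectation values of $\gamma^{(p)}$ in coherent states, so they converge pointwise. Since $\gamma^{(p)}$ is invariant under rotations, Eq. (2) follows when the minimizer is unique.

To treat $\chi_Z$, fix $p$ and a finite $1/p$-net of $\mathcal M_l$. Given $z_2,\dots,z_{p+1}$, let $\hat f$ be the element of the net whose density is closest to the empirical distribution of these points, in a metric for weak convergence.

Suppose first that the points are independent samples from the density of some $f\in\mathcal M_l$. As $p\to\infty$, the density of $\hat f$ converges almost surely to that of $f$. An entire function is determined by its modulus up to a phase, and $\mathcal M_l$ is compact. Therefore $|\langle\hat f,f\rangle|\to1$.

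Now let $\Pi_p$ project the first variable on $\hat f$ at each value of $z_2,\dots,z_{p+1}$. This is a bounded operator on the $L^2$ space of $p+1$ particles. In the state $\Psi$,

$$
\mathbb E\,|\langle\hat f,\chi_Z\rangle|^2=\operatorname{tr}\Pi_p\gamma^{(p+1)}\ \xrightarrow[N\to\infty]{}\ \int\langle f^{\otimes(p+1)},\Pi_pf^{\otimes(p+1)}\rangle\,d\nu(f).
$$

By dominated convergence the right side tends to one as $p\to\infty$. Every subsequence has a further subsequence to which this argument applies, so $\operatorname{dist}(\chi_Z,\mathcal M_l)\to0$ in probability. The bound $|f(z)|\le\|f\|e^{|z|^2/2}$ and Hurwitz's theorem give the convergence of the zeros. This proves (i).

*For (ii) we first reduce the problem to two amplitudes*, by the Lyapunov–Schmidt method. Let $\epsilon\to0$ and $f\in\mathcal M_{1+\epsilon}$. Every limit point of $f$ has $M\le1$ and $W\le1/2$, so by Eqs. (4) and (5) it equals $z$ up to a phase. Since also $M(f)\to M(z)$, the convergence holds in the stronger norm $(\|\cdot\|^2+M)^{1/2}$. We use this norm for neighborhoods, and write

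$$
f=u/\|u\|,\qquad u=z+h,\qquad h_1=0,
$$

with $h$ small. Put $\omega=5/64$, $I=\|h\|^2$ and $K=M(h)-I$. Consider the real-analytic functional

$$
J_\sigma=W(f)-\tfrac12+2(\omega+\sigma)[M(f)-1]=\frac{\tilde J-I^2/2+2\omega IK}{(1+I)^2}+\frac{2\sigma K}{1+I}, \tag{7}
$$

where $\tilde J=W(u)-\frac12-I+2\omega K$. From Eq. (1),

$$
\tilde J=2\sum_{m\ne1}D_m\,m!|h_m|^2+2\operatorname{Re}h_0h_2+4\operatorname{Re}\sum_nk_n\bar h_{n-1}(h^2)_n+W(h), \tag{8}
$$

$$
D_m=(m+1)2^{-m}+\omega(m-1)-\tfrac12 .
$$

For $m=0,2,3,4,5,6,7$ one has $64D_m=27,21,10,3,0,0,2$. After that $D_m$ increases, asymptotically linearly. The block containing $h_0$ and $h_2$ is positive, since $27\cdot42>32^2$. Writing $h=az^5+bz^6+h^\perp$, the quadratic part of $\tilde J$ therefore vanishes on $a,b$ and is coercive in $h^\perp$. This is the threshold found in Refs. [4,9].

By the implicit function theorem and local convexity, $J_\sigma$ has a unique minimizer $h^\perp$ in a fixed small ball for all small $a,b,\sigma$. It is given by a convergent power series in $a,\bar a,b,\bar b,\sigma$. Let $\Phi(a,b,\sigma)$ be the minimum value.

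The functional is invariant under complex conjugation and under $h_m\to e^{i(m-1)\theta}h_m$. Assign the charges $4,5,-4,-5$ to $a,b,\bar a,\bar b$. Then the series for $h_m$ has real coefficients and contains only monomials of charge $m-1$, while $\Phi$ contains only neutral monomials. With $A=5!|a|^2$ and $B=6!|b|^2$,

$$
\Phi=\Phi_0(A,B,\sigma)+2\sum_{j\ge1}\Phi_j(A,B,\sigma)\operatorname{Re}\big[(a^5\bar b^4)^j\big]. \tag{9}
$$

At $\sigma=0$, minimizing Eq. (8) gives the second-order terms of $h^\perp$:

$$
h_9=-\tfrac5{74}a^2,\quad h_{10}=-\tfrac{11}{219}ab,\quad h_{11}=-\tfrac1{98}b^2,\quad h_0=\tfrac{10080}{11}a\bar b,\quad h_2=-\tfrac{9000}{11}\bar ab. \tag{10}
$$

The quartic part of $\tilde J$ is then $\frac{63}{296}A^2+(\frac{1001}{1168}-\frac{357}{352})AB+\frac{99}{448}B^2$. Equation (7) adds $-\frac12(A+B)^2+\frac5{32}(A+B)(4A+5B)$. Hence

$$
\Phi_0=2\sigma(4A+5B)+Q+O\big(|\sigma|(A+B)^2+(A+B)^3\big),\qquad Q=\tfrac{25}{74}A^2+\tfrac{200}{803}AB+\tfrac{225}{448}B^2. \tag{11}
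$$

The form $Q$ is positive definite. On the line $4A+5B=1$ it is smallest at

$$
A=\alpha=\tfrac{184519}{1530756}\simeq0.1205,\qquad B=\beta=\tfrac{158536}{1530756}\simeq0.1036,
$$

which are the occupancies found in Ref. [4].

*The relative phase is fixed at ninth order*, by the coefficient $\kappa=\Phi_1(0,0,0)$. We show that $\kappa>0$. Let $v$ be the series with coefficients $v_m=\bar u_m$. The stationarity conditions for $\tilde J$ are

$$
\sum_nk_n(u^2)_n\,v_{n-m}+\big[\omega(m-1)-\tfrac12\big]m!\,u_m=0,\qquad m\ne1,5,6, \tag{12}
$$

together with the same equations with $u$ and $v$ exchanged. We now set $\sigma=0$ and treat $a,\bar a,b,\bar b$ as independent variables.

If $\bar a=\bar b=0$, the charge rule gives $v=z$ and $I=K=\tilde J=0$. The stationarity conditions of $J_0$ then coincide with Eq. (12), which becomes

$$
u_m=-c_m\sum_{\substack{i+j=m+1\\ i,j\ge5}}u_iu_j,\qquad c_m=\frac{m+1}{2^{m+1}D_m},\qquad m\ge7. \tag{13}
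$$

To find $\kappa$, put instead $\bar a=b=0$. Then

$$
u=\sum x_{ij}\,a^i\bar b^jz^{1+4i-5j},\qquad v=\sum y_{ij}\,a^i\bar b^jz^{1-4i+5j},
$$

where $x_{00}=x_{10}=y_{00}=y_{01}=1$ and negative powers of $z$ are absent. The neutral quantities $I$, $K$ and $\tilde J$ now begin at degree nine. By Eq. (7), we may replace $J_0$ by $\tilde J$, both in the equations through degree eight and in the value through degree nine. By stationarity, an error of degree five in $h^\perp$ changes the value only at degree ten. It is therefore enough to keep the terms of $u$ and $v$ with $i+j\le4$.

Let $X_{ij}$ and $Y_{ij}$ be the coefficients of $a^i\bar b^j$ in the squares of these truncated series. Equations (10) and (13) give

$$
x_{20}=-\tfrac5{74},\quad x_{30}=\tfrac5{19018},\quad x_{40}=-4.660\times10^{-7},\quad x_{11}=\tfrac{10080}{11},
$$

$$
y_{02}=-\tfrac1{98},\quad y_{03}=\tfrac{17}{4316802},\quad y_{04}=-5.53\times10^{-10},\quad y_{11}=-\tfrac{9000}{11}.
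$$

The remaining five coefficients follow from Eq. (12) and its partner, at $m=4,7,8,3,12$ respectively:

$$
\begin{aligned}
\tfrac98x_{21}&=-(2k_5x_{11}+2k_6y_{11}+k_{10}X_{20}),\\
\tfrac{315}2y_{12}&=-(2k_7x_{11}+2k_8y_{11}+k_{12}Y_{02}),\\
\tfrac{6615}2x_{31}&=-[2k_9(x_{21}+x_{20}x_{11})+k_{10}X_{20}y_{11}+k_{14}X_{30}],\\
\tfrac{15}{16}y_{22}&=-(2k_3x_{11}y_{11}+k_4y_{11}^2+2k_7x_{21}+k_8Y_{12}+k_{12}Y_{02}x_{20}),\\
1485\,k_{12}\,y_{13}&=-[k_{12}Y_{02}x_{11}+2k_{13}(y_{12}+y_{02}y_{11})+k_{17}Y_{03}].
\end{aligned}
$$

Their solution is

$$
x_{21}=\tfrac{3064800}{407},\quad y_{12}=\tfrac{243000}{539},\quad x_{31}=-2225.99,\quad y_{22}=-372325,\quad y_{13}=-4.30550 .
$$

After truncation, $-I+2\omega K$ has degree at most eight. Only $W(u)$ contributes at degree nine, so

$$
\kappa=\sum_{i,j}k_{2+4i-5j}\,X_{ij}\,Y_{5-i,4-j}. \tag{14}
$$

There are twelve nonzero terms. All entries below are rational numbers, shown rounded.

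| $i,j$ | $2+4i-5j$ | $X_{ij}$ | $Y_{5-i,4-j}$ | term $/10^{12}$ |
|---|---|---|---|---|
| 1,0 | 6 | $2$ | $1.38626\times10^{11}$ | $3.119$ |
| 2,0 | 10 | $0.864865$ | $-3.35714\times10^{8}$ | $-1.029$ |
| 3,0 | 14 | $-0.134609$ | $2.17896\times10^{5}$ | $-0.156$ |
| 4,0 | 18 | $5.090\times10^{-3}$ | $-17.818$ | $-0.002$ |
| 5,0 | 22 | $-3.646\times10^{-5}$ | $1.120\times10^{-4}$ | $-0.000$ |
| 2,1 | 5 | $16893.2$ | $6.09259\times10^{8}$ | $38.596$ |
| 3,1 | 9 | $10484.6$ | $-1.48238\times10^{6}$ | $-11.016$ |
| 4,1 | 13 | $-5469.09$ | $909.756$ | $-3.782$ |
| 5,1 | 17 | $304.768$ | $-0.0204003$ | $-0.017$ |
| 3,2 | 4 | $1.38008\times10^{7}$ | $-75228$ | $-1.557$ |
| 4,2 | 8 | $5.26246\times10^{7}$ | $-734.694$ | $-6.089$ |
| 5,2 | 12 | $-3.35244\times10^{7}$ | $0.979592$ | $-3.840$ |

The positive terms add up to $41.7$ and the negative ones to $-27.5$, so rounding cannot affect the sign. Thus $\kappa\simeq1.42\times10^{13}>0$.

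*Uniqueness now follows.* Put $\sigma=-s^2$ with $s>0$ small, and minimize $\Phi$ over a fixed small ball. By Eqs. (9) and (11), the minimum is negative and any minimizer has $A+B=O(s^2)$. After rescaling $a$ and $b$ by $s$, the function $s^{-4}\Phi$ is analytic in $s$ and tends to $Q-2(4A+5B)$. This limit has a unique, nondegenerate minimum in $(A,B)$, at a positive multiple of $(\alpha,\beta)$. Hence $|a|$ and $|b|$ are both of order $s$ at any minimizer.

Let $\Theta=\arg(a^5\bar b^4)$. Using $|\sin j\Theta|\le j|\sin\Theta|$ in Eq. (9), we find

$$
\partial_\Theta\Phi=-2|a|^5|b|^4\,[\kappa+O(s^2)]\sin\Theta .
$$

Every minimizer therefore has $\Theta=\pi$. Since 4 and 5 are coprime, a rotation makes both $a$ and $b$ real and negative. The implicit function theorem, applied to the rescaled real variables, then shows that the minimizer is unique and analytic in $s$.

Along this branch, $M(f)-1=4A+5B+O(s^4)$ is a positive constant times $s^2+O(s^4)$. The branch thus takes each small value $\epsilon$ of $M(f)-1$ once, and it is analytic in $\sqrt\epsilon$.

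Any element of $\mathcal M_{1+\epsilon}$ lies in the neighborhood considered. It has the same $M$ as the corresponding point of the branch, and no larger $W$. It therefore minimizes the same $J_\sigma$ and coincides with that point up to phase and rotation. Its coefficients are real, which is the mirror symmetry in (ii). With $t=\epsilon^{1/10}$,

$$
a=-t^5[a_0+O(t^5)],\qquad b=-t^5[b_0+O(t^5)],\qquad \sigma=O(t^{10}), \tag{15}
$$

where $a_0=\sqrt{\alpha/120}$ and $b_0=\sqrt{\beta/720}$. All three functions are analytic in $t$.

*To locate the vortices* we must control $u$ at distances of order $1/t$, where infinitely many orbitals contribute equally. Write $u=\sum_{p\ge0}u^{(p)}$, with $u^{(p)}$ homogeneous of degree $p$ in $a,\bar a,b,\bar b$. Cauchy's estimates and Eq. (15) give $\|u^{(p)}\|\le C^{p+1}|t|^{5p}$, also for small complex $t$.

By the charge rule, $u^{(p)}$ is a polynomial in $z$ of degree at most $5p+1$. For $0<|t|\le t_0$, the Schwarz inequality therefore gives

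$$
|t\,u^{(p)}(\zeta/t)|\le|t|\,\|u^{(p)}\|\Big(\sum_{m\le5p+1}\frac{|\zeta/t|^{2m}}{m!}\Big)^{1/2}\le C^{p+1}t_0^{5p+1}e^{|\zeta|^2/2t_0^2}.
$$

Choose $t_0$ small enough that $Ct_0^5<1$. Then $t\,u(\zeta/t)$ is holomorphic for $|t|<t_0$ and all $\zeta$, including at $t=0$.

A monomial of degree $p$ that multiplies $z^m$ enters with the factor $t^{5p+1-m}$. Only $b^p$ has $m=5p+1$, and only $ab^{p-1}$ has $m=5p$. Their coefficients obey Eq. (13). Hence, locally uniformly in $\zeta$,

$$
t\,u(\zeta/t)=\zeta\big[1-g(b_0\zeta^5)-t\,a_0\zeta^4G(b_0\zeta^5)\big]+O(t^2). \tag{16}
$$

Here $g(\tau)=\sum_{n\ge1}g_n\tau^n$ and $G(\tau)=\sum_{n\ge0}G_n\tau^n$ are entire functions, with $g_1=G_0=1$ and

$$
g_n=c_{5n+1}\sum_{j=1}^{n-1}g_jg_{n-j},\qquad G_n=2c_{5n+5}\sum_{j=0}^{n-1}G_jg_{n-j}. \tag{17}
$$

All the coefficients are positive, and the series begin

$$
g=\tau+\tfrac1{98}\tau^2+3.94\times10^{-6}\tau^3+\cdots,\qquad G=1+\tfrac{11}{219}\tau+4.97\times10^{-5}\tau^2+\cdots .
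$$

The $c_m$ decrease, with $c_{16}<1/5000$ and $2c_{15}=1/1217$. Induction on partial sums gives $g(32)<43$ and $G(32)<3$, because

$$
32+\tfrac{32^2}{98}+\tfrac{43^2}{5000}<43,\qquad 1+\tfrac{11\cdot32}{219}+\tfrac{3\cdot43}{1217}<3 .
$$

On $|\tau|=32$ we thus have $|1-g(\tau)+\tau|<12<|\tau|$. By Rouché's theorem, $1-g$ has exactly one zero $\tau_*$ in $|\tau|\le32$. It is simple, and it lies in $(0,1)$ because $g(0)=0$ and $g(1)>1$.

The same bounds give $g_n<11\cdot32^{-n}$ for $n\ge2$ and $G_n<3\cdot32^{-n}$, which control the tails of the two series. One finds $\tau_*\simeq0.9900$ and $G(\tau_*)/g'(\tau_*)\simeq1.029$. Define

$$
R_0=\Big(\frac{\tau_*}{b_0}\Big)^{1/5},\qquad d=\frac{a_0\,G(\tau_*)}{5b_0\,g'(\tau_*)},\qquad d_c=\frac{10080}{11}\,a_0b_0. \tag{18}
$$

At $t=0$, the function (16) has exactly six zeros in $|\zeta|\le2R_0$, namely $0$ and $R_0e^{2\pi ij/5}$. They are simple, and none lies on the boundary. For small $t$ there are therefore exactly six zeros, analytic in $t$. Differentiating Eq. (16) gives the outer ones as

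$$
\zeta_j(t)=R_0e^{2\pi ij/5}-d\,t+O(t^2),
$$

and $\xi_j=\zeta_j/t$ is the expression in Eq. (3). It follows that

$$
|\xi_j|=\frac{R_0}{t}-d\cos\frac{2\pi j}5+O(t),\qquad \frac{d|\xi_j|}{dt}=-\frac{R_0}{t^2}+O(1).
$$

Thus all five move inwards, and since $d>0$ the nearest is $\xi_0$. For $|z|\le1$ we have $u=z+h_0+O(\sqrt\epsilon\,|z|^2)$, so Eqs. (10) and (15) give $\xi_c$. This completes the proof of (ii).

The sign of $\kappa$ is what singles out a second vortex. With the opposite sign the pentagon would be displaced the other way, and two vortices would lead it at equal distances.

*Statement (iii) needs only the angular momentum.* Let $1<l<2$, and suppose that $f$ has two zeros $\xi,\xi'$ in $|z|\le r$. Its remainder on division by $(z-\xi)(z-\xi')$ vanishes, which gives

$$
|f_1|\le\sum_{m\ge2}m\,r^{m-1}|f_m|,\qquad |f_0|\le\sum_{m\ge2}(m-1)\,r^m|f_m| .
$$

The condition $M(f)=l\|f\|^2$ reads

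$$
l|f_0|^2+(l-1)|f_1|^2=\sum_{m\ge2}(m-l)\,m!|f_m|^2>0 .
$$

The Schwarz inequality now yields

$$
1\le\sum_{m\ge2}\frac{(l-1)m^2r^{2m-2}+l(m-1)^2r^{2m}}{(m-l)\,m!}.
$$

The right side increases with $l$ and $r$. At $l=1.7$ and $r=0.42$ it equals $0.912+0.030+0.001+\cdots<0.95$, which proves (iii).

Finally, Eq. (2) explains why a distant reference point was needed in Ref. [1]. For $l<1$ and $z_A=r_A>0$, the weight of the orientation $\theta$ is proportional to

$$
|r_Ae^{i\theta}-\xi|^2\exp\big[2r_A\sqrt{q(1-q)}\cos\theta\big].
$$

It is uniform as $r_A\to0$ and concentrates at $\theta=0$ as $r_A\to\infty$. In the latter limit the right side of Eq. (2) becomes the mean-field density. For $l=1+\epsilon$ and fixed $r_A$, the weight is uniform up to $O(\sqrt\epsilon)$. For $r_A=\zeta_A\epsilon^{-1/10}$, Eq. (16) shows that it tends to a multiple of $|1-g(b_0\zeta_A^5e^{5i\theta})|^2$. A modulation of order one thus appears when the reference point is moved out to the scale of the pentagon.

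In summary, the nodes of the exact states converge to mean-field vortices at every $L/N$. Just above the unit vortex the mean-field state is unique up to phase and rotation. Its second vortex arrives from a distance $2.417\,(L/N-1)^{-1/10}$ to leading order, slightly ahead of four others. The limit $N\to\infty$ is taken first, and no value is obtained for $\epsilon_0$. Between $1+\epsilon_0$ and $1.7$, statement (iii) keeps the second vortex away from the center, but its trajectory there is still known only numerically.

---

[1] G. M. Kavoulakis, S. M. Reimann, and B. Mottelson, arXiv:cond-mat/0109329.

[2] X.-J. Liu, H. Hu, L. Chang, W. Zhang, S.-Q. Li, and Y.-Z. Wang, Phys. Rev. Lett. **87**, 030404 (2001).

[3] D. A. Butts and D. S. Rokhsar, Nature **397**, 327 (1999).

[4] G. M. Kavoulakis, B. Mottelson, and C. J. Pethick, Phys. Rev. A **62**, 063605 (2000).

[5] G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. **83**, 5412 (1999); R. A. Smith and N. K. Wilkin, Phys. Rev. A **62**, 061602 (2000).

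[6] O. K. Vorov, P. Van Isacker, M. S. Hussein, and K. Bartschat, Phys. Rev. Lett. **95**, 230406 (2005).

[7] V. Schwinte, arXiv:2303.03902. Equations (4) and (5) are the case $\mu=1/2$ of that paper, with its parameter $b$ given by $q=1/(1+b^2)$.

[8] J. C. Cremon *et al.*, arXiv:1305.3878 and arXiv:1501.05543.

[9] P. Gérard, P. Germain, and L. Thomann, Arch. Ration. Mech. Anal. **231**, 1073 (2019).

[10] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **79**, 063626 (2009).

[11] J. Javanainen and S. M. Yoo, Phys. Rev. Lett. **76**, 161 (1996).

[12] M. Ślusarczyk and K. Pawłowski, arXiv:2408.07570.

[13] E. Størmer, J. Funct. Anal. **3**, 48 (1969); R. L. Hudson and G. R. Moody, Z. Wahrsch. Verw. Gebiete **33**, 343 (1976). For the form used here, and its use in mean-field limits, see M. Lewin, P. T. Nam, and N. Rougerie, Adv. Math. **254**, 570 (2014).
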